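\documentclass[11pt]{article}
\title{One colouring for three Ramsey-like phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\emph{Proof:}}{\begin{flushright}$\Box$\end{flushright}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the sharp unprovability thresholds for the adjacent Ramsey, Paris--Harrington and Kanamori--McAloon theorems. All lower bounds are read off one colouring of a descending sequence of ordinals.
\end{abstract}

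Many combinatorial statements that are unprovable in arithmetic contain a growth condition, and become provable when that condition is made slow enough. Weiermann's phase transition programme asks where exactly this happens. The threshold for the Paris--Harrington theorem was found in \cite{W04,WVH}, and the one for the Kanamori--McAloon theorem in \cite{Lee,KLOW,CLW}. Pelupessy \cite{P} found the threshold for Friedman's adjacent Ramsey theorem and treated the three results by a common method.

We prove the three transition theorems of \cite{P}, the closest earlier work, by a simpler route. For each principle, \cite{P} quotes an independence theorem for the identity function and a tower-type lower bound for constant functions, and joins them by a compression argument adapted to that principle. Two sharpening lemmas, one of them model theoretic, then give the exact thresholds. Here two elementary lemmas on Cantor normal forms replace the six quoted results and the three compressions. Lemma~\ref{lem:slow} gives a long descending sequence of ordinals with very small coefficients, and Lemma~\ref{lem:colour} colours it. Each principle then needs one short argument. The only results we quote are the classical facts on the Hardy hierarchy in Theorem~\ref{thm:hardy}.

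The ingredients have a history. Slowing down a descending sequence by padding goes back to Friedman (see \cite{Smith}), and was used for thresholds in \cite{W03,Arai}. Colourings that compare Cantor normal forms occur in \cite{KS,LN,FP}. The induction in Lemma~\ref{lem:colour} is the stepping-up argument of Erd\H{o}s and Hajnal (see \cite{GRS}), carried out in base $\omega$. Our point is that, if the sequence is slowed down first, a single stepping-up gives both the independence and the exact threshold for all three principles.

Section~\ref{sec:three} states the results. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the unprovable and the provable halves, and Section~\ref{sec:obs} comments on the scope of the argument.

\section{Three Ramsey-like theorems}\label{sec:three}
Let $f\colon\N\to\N$ and $D\geq1$. We write $[X]^D$ for the family of $D$-element subsets of $X$, and $[a,R]$ for $\{a,\dots,R\}$.

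\subsection{Adjacent Ramsey}
This principle is due to Friedman \cite{F}; its strength in each dimension is determined in \cite{FP}. Tuples are compared coordinatewise.
\begin{definition}[$\AR^D_f$]
For every $r$ there is an $R$ with this property: if $C\colon\{0,\dots,R\}^D\to\N^r$ satisfies $\max C(x)\leq f(\max x)+1$ for all $x$, then $C(x_1,\dots,x_D)\leq C(x_2,\dots,x_{D+1})$ for some $x_1<\dots<x_{D+1}\leq R$.
\end{definition}

\subsection{Paris--Harrington}
The case $f=\mathrm{id}$ comes from \cite{PH}. A set $X$ is \emph{homogeneous} for a colouring if all members of $[X]^D$ get the same colour.
\begin{definition}[$\PH^D_f$]
For all $a,r$ there is an $R$ such that each colouring of $[a,R]^D$ with $r$ colours has a nonempty homogeneous $X\subseteq[a,R]$ with $|X|\geq f(\min X)$.
\end{definition}

\subsection{Kanamori--McAloon}
The case $f=\mathrm{id}$ comes from \cite{KM}. A set $X$ is \emph{min-homogeneous} if the colour of $z\in[X]^D$ depends only on $\min z$.
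\begin{definition}[$\KM^D_f$]
For all $a,m$ there is an $R$ such that each $C\colon[a,R]^D\to\N$ with $C(z)\leq f(\min z)$ has a min-homogeneous $X\subseteq[a,R]$ of size $m$.
\end{definition}

\subsection{Phase transition results}
A choice of $r$, $(a,r)$ or $(a,m)$ is an \emph{instance} of the principle, and a suitable $R$ is a \emph{witness} for it. A principle without superscript is asserted for all dimensions.

Put $\omega_0(x)=x$, $\omega_{j+1}(x)=\omega^{\omega_j(x)}$ and $\omega_j=\omega_j(1)$. We use the standard fundamental sequences: in normal form, $(\gamma+\omega^{\xi+1})[x]=\gamma+\omega^\xi x$ and $(\gamma+\omega^\lambda)[x]=\gamma+\omega^{\lambda[x]}$ for limits $\lambda$, and $\varepsilon_0[x]=\omega_x$. The Hardy functions are
\[
H_0(x)=x,\qquad H_{\alpha+1}(x)=H_\alpha(x+1),\qquad H_\lambda(x)=H_{\lambda[x]}(x).
\]
The relation $H_\alpha(j)<i$ is primitive recursive, and is formalised as such.

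\begin{theorem}[classical; see \cite{FW,Sommer}]\label{thm:hardy}
Let $(T,\lambda)$ be $(\IS_{d+1},\omega_{d+2})$ or $(\PA,\varepsilon_0)$. Then $T$ proves $H_\alpha$ total for each $\alpha<\lambda$, and $H_\lambda$ eventually dominates each provably recursive function of $T$. Moreover, $H_\alpha$ eventually dominates $H_\beta$ whenever $\beta<\alpha\leq\varepsilon_0$.
\end{theorem}

Inverses are given by $g^{-1}(i)=\min\{j:g(j)\geq i\}$. Put $2_0(k)=k$ and $2_{j+1}(k)=2^{2_j(k)}$. Let $\log^j$ be the inverse of $2_j$, and $\log^*$ the inverse of $k\mapsto2_k(1)$. For $d\geq0$ and $c\geq1$ the following notation lets us state the three theorems together.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\varphi&\varphi^{(d)}&l_c(k)&l_c^{-1}&h\\ \hline
\AR&\AR^{d+1}&2_d(k^c)&\sqrt[c]{\log^d}&d+1\\
\PH&\PH^{d+2}&2_{d+1}(ck)&\log^{d+1}/c&d+2\\
\KM&\KM^{d+2}&2_d(k^c)&\sqrt[c]{\log^d}&d+1
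\end{array}
\]
With the convention $l_0^{-1}(i)=1$, define for $\alpha\leq\varepsilon_0$
\[
f_\alpha(i)=\log^{H_\alpha^{-1}(i)}(i),\qquad f_{d,\alpha}(i)=l^{-1}_{H_\alpha^{-1}(i)}(i).
\]

\begin{theorem}\label{thm:main}
Let $\varphi$ be $\AR$, $\PH$ or $\KM$, let $d\geq0$ and let $\alpha\leq\varepsilon_0$.
\begin{enumerate}
\item $\IS_{d+1}\nvdash\varphi^{(d)}_f$ for $f=l_c^{-1}$ and for $f=\sqrt[c]{\log^d}$, for all $c\geq1$.
\item $\PA\nvdash\varphi_{\log^c}$ for all $c$.
\item $\IS_1\vdash\varphi^{(d)}_{\log^h}$.
\item $\IS_1\vdash\varphi_{\log^*}$.
\item $\PA\vdash\varphi_{f_\alpha}$ if and only if $\alpha<\varepsilon_0$.
\item $\IS_{d+1}\vdash\varphi^{(d)}_{f_{d,\alpha}}$ if and only if $\alpha<\omega_{d+2}$.
\end{enumerate}
\end{theorem}
The two functions in (1) differ only for $\PH$. There the arXiv version of \cite{P} states the result for the second and works with the first, so we include both.

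\section{Lower bounds}\label{sec:lower}
Let $\|\gamma\|$ be the largest coefficient occurring at any depth in the Cantor normal form of $\gamma<\varepsilon_0$. Thus $\|0\|=0$, and
\[
\|\omega^{\xi_1}m_1+\dots+\omega^{\xi_k}m_k\|=\max\{m_1,\dots,m_k,\|\xi_1\|,\dots,\|\xi_k\|\}
\]
for $\xi_1>\dots>\xi_k$ and positive integers $m_j$. All the unprovability claims will follow from one finite statement.

\begin{theorem}\label{thm:lower}
From $d\geq0$ and $n\geq1$ one can compute primitive recursively an instance of $\varphi^{(d)}$ with the following property. Suppose that $\beta\leq\omega_{d+1}(n)$, $\|\beta\|\leq n$, $R\leq H_\beta(n)$ and
\begin{equation}\tag{A}\label{eq:hyp}
f(i)\geq l_n^{-1}(i)\qquad\text{for }n\leq i\leq R.
\end{equation}
Then $R$ is not a witness for this instance of $\varphi^{(d)}_f$.
\end{theorem}

\subsection{The common colouring}
\begin{lemma}[Slow descent]\label{lem:slow}
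Let $1\leq n<c$, $\beta\leq\omega_{d+1}(n)$, $\|\beta\|\leq n$ and $R\leq H_\beta(n)$. There are ordinals $\omega_{d+1}(2c)>\sigma_0>\dots>\sigma_R$ with
\[
\|\sigma_i\|\leq2c+\sqrt[c]{\log^d(i)}.
\]
\end{lemma}
\begin{proof}
Fundamental sequences satisfy $\|\lambda[x]\|\leq\max(\|\lambda\|,x)$. Follow the computation of $H_\beta(n)$, and let $\beta_k$ be the index when the argument first equals $n+k$. This gives $\beta=\beta_0>\dots>\beta_K$ with $n+K=H_\beta(n)$ and $\|\beta_k\|\leq n+k$. Put $\eta=\omega_d(c)$ and replace $\beta_k$ by the block
\[
B_k=\{\omega^\eta\beta_k+\gamma:\ \gamma<\omega^\eta,\ \|\gamma\|\leq c+k\}.
\]
Each block lies entirely above the next, and all lie below $\omega^{\eta\cdot2}\leq\omega_{d+1}(2c)$.

Multiplication by $\omega^\eta$ changes each exponent $\xi<\eta$ of $\beta_k$ to $\eta+\xi$. For $d=0$ this is a number below $2c$. For $d>0$ its normal form is that of $\eta$ followed by that of $\xi$. Hence $\|\sigma\|\leq2c+k$ for all $\sigma\in B_k$.

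If $\nu_j$ counts the $\gamma<\omega_j(c)$ with $\|\gamma\|\leq c+k$, then $\nu_0=c$ and $\nu_{j+1}=(c+k+1)^{\nu_j}$. So $|B_k|=\nu_{d+1}\geq2_d((c+k+1)^c)$. In particular $|B_K|>R$, and we can let $\sigma_0>\dots>\sigma_R$ be the largest members of the union of the blocks. If $\sigma_i\in B_k$ with $k>0$, then $i\geq|B_{k-1}|>2_d((k-1)^c)$, that is, $k\leq\sqrt[c]{\log^d(i)}$.
\end{proof}

A \emph{window} of a sequence consists of $d+2$ consecutive terms. A strictly monotone sequence may be increasing or decreasing.

\begin{lemma}[Colouring lemma]\label{lem:colour}
Let $r\geq1$. On the $(d+2)$-tuples of ordinals below $\omega_{d+1}(r)$ there are a colouring $P_d$ with at most $3^{d^2}r$ colours and a map $\pi_d$ into $\N^2$ with the following property.

Let $p\geq2$, and let $s=(s_0,\dots,s_{p+d})$ be a strictly monotone sequence whose windows all have the same colour. Then there are distinct natural numbers $y_0,\dots,y_p\leq\|\max s\|$ such that, for all $i<j\leq p$, some subsequence $t$ of $s$ beginning with $s_i$ has $\pi_d(t)=(y_i,y_j)$.
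\end{lemma}
\begin{proof}
Let $\delta(\gamma,\gamma')$ be the largest exponent at which $\gamma$ and $\gamma'$ have different coefficients, and let $\delta(\gamma,\gamma)=0$. For a sequence $s$, let $\partial s$ be the sequence of the ordinals $\xi_k=\delta(s_k,s_{k+1})$. If $s$ is strictly monotone, then
\begin{equation}\tag{B}\label{eq:max}
\delta(s_i,s_j)=\max\{\xi_i,\dots,\xi_{j-1}\}\qquad(i<j).
\end{equation}
Indeed, $s_i,\dots,s_j$ agree at all exponents above this maximum. Their coefficients at the maximum are therefore weakly monotone, and they are not all equal.

The \emph{pattern} of a sequence lists the outcomes $<$, $=$, $>$ of comparing each term with the next. Define
\[
P_0(t)=\delta(t_0,t_1)<r,\qquad P_d(t)=(\text{pattern of }\partial t,\ P_{d-1}(\partial t)).
\]
Step $d$ multiplies the number of colours by at most $3^d$, which gives the stated bound. If $\partial t$ is constant with value $\xi$, as always happens for $d=0$, let $\pi_d(t)$ be the pair of coefficients of $\omega^\xi$ in $t_0$ and $t_1$. Otherwise let $\pi_d(t)=\pi_{d-1}(\partial t)$.

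We verify the property by induction on $d$. For $d=0$ the hypothesis says that $\partial s$ is constant. For $d>0$, since $p\geq2$, any two neighbouring comparisons in $\partial s$ are recorded at the same position in the colours of two consecutive windows, so they have the same outcome. This leaves two cases.

\emph{Case 1: $\partial s$ is constant, with value $\xi$.} By \eqref{eq:max}, $\delta(s_i,s_j)=\xi$ for all $i<j$. Let $y_i$ be the coefficient of $\omega^\xi$ in $s_i$. These numbers are distinct, and none exceeds the coefficient of $\omega^\xi$ in $\max s$. Take $t=(s_i,s_j,s_{j+1},\dots,s_{j+d})$.

\emph{Case 2: $d>0$ and $\partial s$ is strictly monotone.} The induction hypothesis applies to $\partial s$ and gives distinct $y_0,\dots,y_p\leq\|\max\partial s\|$. By \eqref{eq:max}, $\max\partial s=\delta(s_0,s_{p+d})$. This is an exponent of $\max s$, so $\|\max\partial s\|\leq\|\max s\|$. Given $i<j$, the induction hypothesis also gives a subsequence $t'=(\xi_{i_0},\dots,\xi_{i_d})$ with $i_0=i$ and $\pi_{d-1}(t')=(y_i,y_j)$. Put
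\[
t=\begin{cases}
(s_{i_0},s_{i_1},\dots,s_{i_d},s_{i_d+1})&\text{if $\partial s$ decreases,}\\
(s_{i_0},s_{i_0+1},s_{i_1+1},\dots,s_{i_d+1})&\text{if $\partial s$ increases.}
\end{cases}
\]
By \eqref{eq:max}, $\partial t=t'$. As $t'$ is not constant, $\pi_d(t)=(y_i,y_j)$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{thm:lower}, and put
\[
c=3n,\qquad q=3^{d^2}\cdot2c,\qquad g=\sqrt[c]{\log^d},\qquad b(i)=2c+1+g(i).
\]
Take $\sigma_0,\dots,\sigma_R$ from Lemma~\ref{lem:slow}, and apply Lemma~\ref{lem:colour} with $r=2c$. Identifying $i$ with $\sigma_i$ gives maps $P\colon[0,R]^{d+2}\to\{0,\dots,q-1\}$ and $\pi\colon[0,R]^{d+2}\to\N^2$. We use only the following property of them.

\begin{quote}
$(*)$ If $p\geq2$ and $P$ is constant on the windows of $x_0<\dots<x_{p+d}\leq R$, there are distinct $y_0,\dots,y_p<b(x_0)$ such that each pair $(y_i,y_j)$ with $i<j$ equals $\pi(z)$ for some $z\subseteq\{x_0,\dots,x_{p+d}\}$ with $\min z=x_i$.
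\end{quote}

For $\PH$ and $\KM$ we absorb the constants by starting at $a=2_d((2^{d+4}q)^c)+1\geq n$. Let $a\leq i\leq R$ and $u=g(i)-1$. Then $u\geq2^{d+4}q\geq2c+2$, so $b(i)\leq2u$. Also $2_d(u^{3n})<i\leq l_n(f(i))$, by the definition of $g$ and by \eqref{eq:hyp}. Therefore
\begin{equation}\tag{C}\label{eq:room}
2^{d+2}q\,b(i)^2\leq u^3<
\begin{cases}
2^{f(i)}&\text{for }\PH,\\
f(i)&\text{for }\KM.
\end{cases}
\end{equation}

\subsection{Adjacent Ramsey}
The instance is $r=3cq$. We label tuples by lengths of longest paths, a device of Seidenberg \cite{Sei} that is applied to hypergraphs in \cite{MS}.

For $x=(x_0<\dots<x_d)$ in $[0,R]$ and $j<q$, let $L_j(x)$ be the largest $p\geq0$ such that $x$ extends to a sequence $x_0<\dots<x_{p+d}\leq R$ all of whose windows have colour $j$. By $(*)$,
\[
L_j(x)<b(x_0)\leq b(x_d)\leq3c\,(f(x_d)+1).
\]
The last inequality holds because $g(i)\leq i$ for $i<n$, and $g(i)\leq l_n^{-1}(i)\leq f(i)$ for $n\leq i\leq R$. Write each $L_j(x)$ as a sum of $3c$ natural numbers that are at most $f(x_d)+1$, and let $C(x)\in\N^r$ list the summands of $L_0(x),\dots,L_{q-1}(x)$ in turn. Let $C$ be zero on all other tuples.

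If $x_0<\dots<x_{d+1}$ has colour $j$ under $P$, then $L_j(x_0,\dots,x_d)>L_j(x_1,\dots,x_{d+1})$. Hence $C(x_0,\dots,x_d)\not\leq C(x_1,\dots,x_{d+1})$, and $R$ is not a witness.

\subsection{Paris--Harrington}
The instance is $(a,2q)$. We use Erd\H{o}s's random colouring \cite{E}, which Weiermann brought to this problem \cite{WFOM}.

Colour the pairs from $[0,b(R)]$ with two colours, uniformly and independently. The probability that, for some $j\geq1$, there is a homogeneous set of $2j+1$ numbers below $2^j$ is at most
\[
\sum_{j\geq1}\binom{2^j}{2j+1}2^{1-j(2j+1)}\leq\sum_{j\geq1}\frac{2}{(2j+1)!}<1.
\]
Fix a colouring $\chi$ with no such set. Regard it as a symmetric function on $\N^2$, equal to $0$ where it was undefined. On $[a,R]^{d+2}$ put
\[
C(z)=(P(z),\chi(\pi(z))).
\]
Let $X$ be homogeneous for $C$, with least element $x$, and let $j=\log b(x)\geq1$. If $|X|\geq d+3$, then $(*)$ gives a $\chi$-homogeneous set of $|X|-d$ numbers below $b(x)\leq2^j$. So $|X|\leq d+2j$, and this also holds if $|X|\leq d+2$. Since $2^j<2b(x)$, inequality \eqref{eq:room} gives $2^{|X|}\leq2^{d+2}b(x)^2<2^{f(x)}$. Thus $|X|<f(\min X)$, and $R$ is not a witness.

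\subsection{Kanamori--McAloon}
The instance is $(a,m)$ with $m=(q+1)(d+2)$. For $z\in[a,R]^{d+2}$ with $\pi(z)=(y,y')$ put
\[
C(z)=P(z)+q\cdot\bigl(y'\bmod b(\min z)\bigr).
\]
By \eqref{eq:room}, $C(z)<q\,b(\min z)<f(\min z)$.

Suppose that $X$ has size $m$ and is min-homogeneous for $C$, hence also for $P$. By the pigeonhole principle it contains a $P$-homogeneous set $x_0<\dots<x_{d+2}$. By $(*)$ this set has subsets $z,z'$, both with minimum $x_0$, such that $\pi(z)=(y_0,y_1)$ and $\pi(z')=(y_0,y_2)$, where $y_1,y_2$ are distinct and below $b(x_0)$. Then $C(z)\neq C(z')$, a contradiction. This completes the proof of Theorem~\ref{thm:lower}.
\begin{flushright}$\Box$\end{flushright}

\subsection{Unprovability}
We prove (1), (2) and the unprovable halves of (5) and (6) together. As in \cite{W04,P}, the sharp cases use only that $H_\alpha^{-1}\leq n$ up to $H_\alpha(n)$.

For (1) and (6) let $(T,\lambda)=(\IS_{d+1},\omega_{d+2})$. For (2) and (5) let $(T,\lambda)=(\PA,\varepsilon_0)$ and take $d=n$. In both cases $\beta=\lambda[n]$ meets the conditions of Theorem~\ref{thm:lower}, and $H_\beta(n)=H_\lambda(n)$. For all large $n$ and all $R\leq H_\lambda(n)$, the function $f$ in question satisfies \eqref{eq:hyp}:
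\begin{itemize}
\item In (1), $l_c^{-1}\geq l_n^{-1}$ once $n\geq c$. For $\PH$ we also have $\sqrt[c]{\log^d(i)}\geq\log^{d+1}(i)\geq l_n^{-1}(i)$ for all $i$ beyond a bound depending only on $c$ and $d$.
\item In (2), $\log^c\geq\log^n\geq l_n^{-1}$ once $d=n\geq c$.
\item In (5) and (6), let $\alpha\geq\lambda$. For large $n$ we have $H_\alpha(0)<n$ and $H_\lambda(n)\leq H_\alpha(n)$, so $1\leq H_\alpha^{-1}(i)\leq n$ for $n\leq i\leq R$. On this interval $f_\alpha\geq\log^n\geq l_n^{-1}$ in (5), and $f_{d,\alpha}\geq l_n^{-1}$ in (6).
\end{itemize}
Each of these $f$ is primitive recursive, and hence so is the relation of being a witness. If $T$ proved the principle, the least witness for the $n$th instance would be a provably recursive function of $n$. By Theorem~\ref{thm:lower} it would exceed $H_\lambda(n)$ for all large $n$, contrary to Theorem~\ref{thm:hardy}.
\begin{flushright}$\Box$\end{flushright}

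\section{Upper bounds}\label{sec:upper}
This half follows the usual route \cite{W04,Lee,P} of comparing $f$ with a constant. One estimate, proved by the method of Erd\H{o}s and Rado \cite{ER}, serves all three principles. Lemma~\ref{lem:ER} and Corollary~\ref{cor:upper} use only counting and induction on primitive recursive predicates, so $\IS_1$ proves them with $d$ as a variable.

\begin{lemma}\label{lem:ER}
Let $q\geq2$, $m\geq1$ and $|Y|\geq2_d(q^{(d+2)!\,m})$. Every colouring $C$ of $[Y]^{d+2}$ with $q$ colours has a min-homogeneous set of size $m$.
\end{lemma}
\begin{proof}
Suppose first that $|Y|\geq q^{2w^{d+1}}$ for some $w\geq1$. Start with all of $Y$ as candidates and perform $w$ rounds. In round $i$, remove the least candidate and call it $x_i$. Classify the other candidates $y$ by the colours $C(A\cup\{y\})$, where $x_i\in A\in[\{x_1,\dots,x_i\}]^{d+1}$, and keep a largest class. While there are at least two candidates, a round divides their number by at most $2q^{w^d}\leq q^{2w^d}$. So some $y$ survives all the rounds. With $X=\{x_1,\dots,x_w\}$ we have $C(A\cup\{x\})=C(A\cup\{y\})$ whenever $A\in[X]^{d+1}$ and $\max A<x\in X$.

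Now use induction on $d$. For $d=0$ take $w=m$; then $X$ is min-homogeneous. For $d>0$ take $w=2_{d-1}(v)$, where $v=q^{(d+1)!\,m}\geq2q$. The set $Y$ is large enough, since
\[
q^{2w^{d+1}}\leq2^{w^{d+2}}\leq2_d(v^{d+2}).
\]
The last step iterates $(2^x)^{d+2}\leq2^{x^{d+2}}$, which holds for $x\geq2$. By the induction hypothesis, the colouring $A\mapsto C(A\cup\{y\})$ of $[X]^{d+1}$ has a min-homogeneous set of size $m$. That set is min-homogeneous for $C$.
\end{proof}

\begin{corollary}\label{cor:upper}
For every $d$ and every instance of $\varphi^{(d)}_f$ there is a $c\geq1$ with this property: if $k\geq2$ and $f(i)\leq k$ for all $i\leq l_c(k)$, then $l_c(k)$ is a witness.
\end{corollary}
\begin{proof}
We may assume $r\geq2$ and $m\geq1$. Apply Lemma~\ref{lem:ER} as follows.
\begin{itemize}
\item For $\AR$, colour $x_0<\dots<x_{d+1}$ by $C(x_1,\dots,x_{d+1})$. Take $q=(k+2)^r\leq k^{2r}$ and $m=d+3$. A min-homogeneous set $x_0<\dots<x_{d+2}$ has $C(x_1,\dots,x_{d+1})=C(x_2,\dots,x_{d+2})$.
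\item For $\PH$, take $q=r$ and $m=rk$. A min-homogeneous set of this size contains a homogeneous set of size $k$.
\item For $\KM$, take $q=k+1\leq k^2$ and the given $m$.
\end{itemize}
In each case $l_{c'}(k)$ points suffice, for some $c'\geq1$ independent of $k$. Take $c=c'+a$, with $a=0$ for $\AR$. Then $l_c(k)\geq l_{c'}(k)+a$, so the interval $[a,l_c(k)]$ is long enough.
\end{proof}

The corollary also holds, with $d=0$, for $\PH^1_f$ by the pigeonhole principle and for $\KM^1_f$ trivially. Thus all dimensions are covered.

To finish the proof of Theorem~\ref{thm:main} we work in the relevant theory and, given $d$ and $c$, find $k\geq2$ such that $f\leq k$ on $[0,l_c(k)]$. Let $k=4^j$ with $j\geq c$. Then $ck\leq k^c\leq2^k$, and so
\[
l_c(k)\leq2_h(k)\leq2_{d+2}(k).
\]
This already proves (3). For (4), choose $j$ so that also $k\geq2d+4$. Then $k\leq2_{k-d-2}(1)$, whence $2_{d+2}(k)\leq2_k(1)$.

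For the provable halves of (5) and (6), the theory proves $H_\alpha$ total by Theorem~\ref{thm:hardy}. So we can choose $j$ with $k\geq H_\alpha(x)$ for all $x\leq c+d+2$. For $i\leq k$, both $f_\alpha(i)$ and $f_{d,\alpha}(i)$ are at most $\max(i,1)\leq k$. For $k<i\leq l_c(k)$ we have $H_\alpha^{-1}(i)>c+d+2$, and hence
\[
f_\alpha(i)\leq\log^{d+2}(i)\leq k,\qquad f_{d,\alpha}(i)\leq l_c^{-1}(i)\leq k.
\]
\begin{flushright}$\Box$\end{flushright}

\section{Some observations on the proof}\label{sec:obs}
The identity function satisfies \eqref{eq:hyp}. The independence of $\AR_{\mathrm{id}}$, $\PH_{\mathrm{id}}$ and $\KM_{\mathrm{id}}$ from $\PA$, and of their fixed-dimension versions from $\IS_{d+1}$, is therefore proved along the way.

Theorem~\ref{thm:lower} does not require $f$ to be monotone, and it gives a necessary condition for provability for any primitive recursive $f$. If $\IS_{d+1}\vdash\varphi^{(d)}_f$, there is a provably recursive function $M$ such that, for all large $n$, we have $f(i)<l_n^{-1}(i)$ for some $i\in[n,M(n)]$. Indeed, take $M(n)$ to be the least witness for the $n$th instance, which is eventually below $H_{\omega_{d+2}}(n)$.

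The compression method of \cite{P} has a feature that ours lacks: it compares $\varphi_f$ with $\varphi_{\mathrm{id}}$ regardless of how the latter was shown to be unprovable. Our argument is tied to ordinals, and says nothing about the two general conjectures at the end of that paper.

\begin{thebibliography}{99}
\bibitem{Arai} T. Arai, \emph{On the slowly well orderedness of $\varepsilon_0$}, Math. Log. Q. 48 (2002), 125--130.
\bibitem{CLW} L. Carlucci, G. Lee and A. Weiermann, \emph{Sharp thresholds for hypergraph regressive Ramsey numbers}, J. Combin. Theory Ser. A 118 (2011), 558--585.
\bibitem{E} P. Erd\H{o}s, \emph{Some remarks on the theory of graphs}, Bull. Amer. Math. Soc. 53 (1947), 292--294.
\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) 2 (1952), 417--439.
\bibitem{FW} M. Fairtlough and S. S. Wainer, \emph{Hierarchies of provably recursive functions}, in Handbook of Proof Theory, North-Holland, 1998, 149--207.
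\bibitem{F} H. Friedman, \emph{Adjacent Ramsey theory}, manuscript, 2010.
\bibitem{FP} H. Friedman and F. Pelupessy, \emph{Independence of Ramsey theorem variants using $\varepsilon_0$}, Proc. Amer. Math. Soc. 144 (2016), 853--860.
\bibitem{GRS} R. Graham, B. Rothschild and J. Spencer, \emph{Ramsey Theory}, 2nd edition, Wiley, 1990.
\bibitem{KM} A. Kanamori and K. McAloon, \emph{On G\"odel incompleteness and finite combinatorics}, Ann. Pure Appl. Logic 33 (1987), 23--41.
\bibitem{KS} J. Ketonen and R. Solovay, \emph{Rapidly growing Ramsey functions}, Ann. of Math. 113 (1981), 267--314.
\bibitem{KLOW} M. Kojman, G. Lee, E. Omri and A. Weiermann, \emph{Sharp thresholds for the phase transition between primitive recursive and Ackermannian Ramsey numbers}, J. Combin. Theory Ser. A 115 (2008), 1036--1055.
\bibitem{Lee} G. Lee, \emph{Phase transitions in axiomatic thought}, PhD thesis, M\"unster, 2005.
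\bibitem{LN} M. Loebl and J. Ne\v{s}et\v{r}il, \emph{An unprovable Ramsey-type theorem}, Proc. Amer. Math. Soc. 116 (1992), 819--824.
\bibitem{MS} G. Moshkovitz and A. Shapira, \emph{Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem}, Adv. Math. 262 (2014), 1107--1129.
\bibitem{PH} J. Paris and L. Harrington, \emph{A mathematical incompleteness in Peano arithmetic}, in Handbook of Mathematical Logic, North-Holland, 1977, 1133--1142.
\bibitem{P} F. Pelupessy, \emph{Phase transition results for three Ramsey-like theorems}, Notre Dame J. Form. Log. 57 (2016), 195--207; arXiv:1603.06695.
\bibitem{Sei} A. Seidenberg, \emph{A simple proof of a theorem of Erd\H{o}s and Szekeres}, J. London Math. Soc. 34 (1959), 352.
\bibitem{Smith} R. L. Smith, \emph{The consistency strengths of some finite forms of the Higman and Kruskal theorems}, in Harvey Friedman's Research on the Foundations of Mathematics, North-Holland, 1985, 119--136.
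\bibitem{Sommer} R. Sommer, \emph{Transfinite induction within Peano arithmetic}, Ann. Pure Appl. Logic 76 (1995), 231--289.
\bibitem{W03} A. Weiermann, \emph{An application of graphical enumeration to PA}, J. Symbolic Logic 68 (2003), 5--16.
\bibitem{W04} A. Weiermann, \emph{A classification of rapidly growing Ramsey functions}, Proc. Amer. Math. Soc. 132 (2004), 553--561.
\bibitem{WFOM} A. Weiermann, \emph{Erdoes probabilistic method}, FOM mailing list, 20 April 2004.
\bibitem{WVH} A. Weiermann and W. Van Hoof, \emph{Sharp phase transition thresholds for the Paris Harrington Ramsey numbers for a fixed dimension}, Proc. Amer. Math. Soc. 140 (2012), 2913--2927.
\end{thebibliography}
\end{document}
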